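\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title[Integral tests for the minor process]{Integral tests for the largest eigenvalue in the Wigner minor process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_n$ be the largest eigenvalue of the $n\times n$ corner of an infinite Wigner matrix, in the Tracy--Widom scaling. We determine exactly which monotone boundaries the sequence $\{X_n\}$ crosses infinitely often. For complex Hermitian matrices, including the GUE, and nondecreasing $a_n\ge1$, almost surely
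\begin{align*}
X_n>a_n \text{ infinitely often}&\iff \sum_n n^{-2/3}a_n^{-1/2}e^{-\frac43a_n^{3/2}}=\infty,\\
X_n<-a_n \text{ infinitely often}&\iff \sum_n n^{-2/3}a_n^{31/8}e^{-\frac1{12}a_n^{3}}=\infty.
\end{align*}
We prove corresponding tests for real symmetric matrices. The law of fractional logarithm is the first order consequence of these tests.
\end{abstract}
\maketitle

\section{Introduction}

For simple random walk $S_n$, the law of the iterated logarithm locates the upper envelope of $S_n/\sqrt n$ up to a factor $1+o(1)$. Its definitive form is the integral test of Kolmogorov and Erd\H{o}s \cite{Erdos}: if $a_n\ge1$ is nondecreasing, then $S_n>a_n\sqrt n$ infinitely often (i.o.) with probability zero or one according as
\[
\sum_n n^{-1}a_ne^{-a_n^2/2}
\]
converges or diverges. We prove tests of this kind for both envelopes of the largest eigenvalue in a sequence of nested random matrices.

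Fix $\beta\in\{1,2\}$. A \emph{Wigner array} is a family $\{Z_{ij}\}_{i,j\ge1}$ of centered random variables, real if $\beta=1$ and complex if $\beta=2$, such that
\begin{enumerate}
\item $Z_{ji}=\overline{Z_{ij}}$, and $\{Z_{ij}\}_{i\le j}$ are independent,
\item $\E Z_{ii}^2=2/\beta$, and $\E|Z_{ij}|^2=1$ for $i<j$,
\item $\E Z_{ij}^2=0$ for $i<j$ if $\beta=2$, and
\item $\sup_{i,j}\E|Z_{ij}|^q<\infty$ for every $q\ge 1$.
\end{enumerate}
Let $\lambda_n$ be the largest eigenvalue of $W_n=(Z_{ij})_{i,j=1}^n$ and put
\[
X_n=n^{1/6}(\lambda_n-2\sqrt n).
\]
For Gaussian entries we write $G_n$ for $W_n$; this is the GOE or GUE minor process. In that case $X_n$ converges in distribution to the Tracy--Widom law, with distribution function $F_\beta$ \cite{TW94,TW96}.

The almost sure behavior of $\{X_n\}$ is described by the \emph{law of fractional logarithm},
\begin{equation}\label{eq:LFL}
\limsup_{n\to\infty}\frac{X_n}{(\log n)^{2/3}}=\Bigl(\frac1{2\beta}\Bigr)^{2/3},\qquad
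\liminf_{n\to\infty}\frac{X_n}{(\log n)^{1/3}}=-\Bigl(\frac8\beta\Bigr)^{1/3}.
\end{equation}
Paquette and Zeitouni \cite{PZ} discovered this law for the GUE, where $X_n$ is their $\lambda^{(n)}$. They proved the first equality, found the order of the lower limit, and conjectured its value. Baslingker, Basu, Bhattacharjee and Krishnapur \cite{BBBK} proved the conjecture. Bao, Cipolloni, Erd\H{o}s, Henheik and Kolupaiev \cite{BCEHK} established \eqref{eq:LFL} for all Wigner arrays. There are now versions for the Gaussian $\beta$ corners process \cite{BaoXu} and for sample covariance matrices \cite{Yang}. These results identify the envelopes to first order. To our knowledge no further term was known, even for the GUE.

Define, for $a\ge1$,
\begin{align*}
\psi_+(a)&=a^{1-3\beta/4}\exp\Bigl(-\frac{2\beta}3a^{3/2}\Bigr),\\
\psi_-(a)&=a^{4-\beta/16}\exp\Bigl(-\frac\beta{24}a^3-\frac{2-\beta}{3\sqrt2}a^{3/2}\Bigr).
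\end{align*}
For the upper envelope we prove the following.

\begin{theorem}\label{thm:upper}
For every Wigner array and every nondecreasing sequence $a_n\ge1$,
\[
\Pr(X_n>a_n\ \text{i.o.})=
\begin{cases}0&\text{if }\sum_n n^{-2/3}\psi_+(a_n)<\infty,\\
1&\text{otherwise.}\end{cases}
\]
\end{theorem}

The result for the lower envelope is equally precise.

\begin{theorem}\label{thm:lower}
For every Wigner array and every nondecreasing sequence $a_n\ge1$,
\[
\Pr(X_n<-a_n\ \text{i.o.})=
\begin{cases}0&\text{if }\sum_n n^{-2/3}\psi_-(a_n)<\infty,\\
1&\text{otherwise.}\end{cases}
\]
\end{theorem}

The tests give expansions of the envelopes to any number of iterated logarithms. Write $\log_2=\log\log$, $\log_3=\log\log\log$ and $x_\pm=\max(\pm x,0)$.

\begin{corollary}\label{cor}
Almost surely,
\begin{gather*}
\limsup_{n\to\infty}\frac{(X_n)_+^{3/2}-\frac1{2\beta}\log n-\frac{10-3\beta}{4\beta}\log_2n}{\log_3n}=\frac3{2\beta},\\
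\limsup_{n\to\infty}\frac{(X_n)_-^{3}-\frac8\beta\log n+16(2-\beta)\sqrt{\log n}-\bigl(\frac{56}\beta-\frac12\bigr)\log_2n}{\log_3n}=\frac{24}\beta.
\end{gather*}
\end{corollary}

This contains \eqref{eq:LFL}, which is not used in the proof. For real matrices the lower envelope has a term of order $\sqrt{\log n}$ with no complex counterpart.

The proof follows the three steps of \cite{PZ}: tail estimates, decorrelation of distant minors, and correlation of nearby ones. The estimates used in \cite{BBBK,BCEHK,BaoXu} give the tails up to a factor $1\pm\eps$ in the exponent \cite{BBBKtails}, and the correlation length up to a factor $n^{\pm\eps}$. For an integral test, both must be known up to constants. It turns out that an excursion above $a$ lasts for about $n^{2/3}a^{-1}$ steps, and an excursion below $-a$ for about $n^{2/3}a^{-4}$ steps. Accordingly, $\psi_+$ and $\psi_-$ are the Tracy--Widom tails multiplied by $a$ and $a^4$.

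We first treat Gaussian entries. The tails are obtained from a quantitative form of the convergence of the tridiagonal model to the stochastic Airy operator \cite{RRV}; for a much finer coupling of characteristic polynomials see \cite{LP}. For the correlation estimate we use the idea of \cite{BCEHK} of bounding the increments of $\lambda_n$ from below by means of the secular equation. We sharpen this bound so that no power of $n$ or $\log n$ is lost.

Decorrelation is the main difficulty, and our approach differs from those of the papers above. We show that on conjugation invariant functions, deleting rows damps the Wiener chaos much as the Ornstein--Uhlenbeck semigroup does. It then remains to locate the chaos spectrum of a tail event. Low degrees are excluded by adapting the revealment inequality of Schramm and Steif \cite{SS} to the Lanczos algorithm, which finds $\lambda_n$ after reading a small fraction of the matrix. This argument loses logarithms. They are recovered by a Hardy inequality in the top eigenvalue, used through the variational formula for the $H_{-1}$ norm as in \cite{KV}.

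Finally, we pass to general entries by a Green function comparison at the edge, in the spirit of \cite{EYY}. It is applied to all minors at once. We smooth with a soft maximum, as in \cite{LLM}, and use the Bernoulli interpolation of \cite{KY}.

Our estimates are sharp up to multiplicative constants. We have not identified these constants, and expect the following. Chen and Pu \cite{ChenPu} recently proved a Gumbel law for the maximum of the Airy$_1$ process.

\begin{conjecture}
There are $\kappa_\pm>0$, depending only on $\beta$, such that if $N^{1/3}\psi_\pm(a_N)\to x\in(0,\infty)$, then $\Pr(\max_{N\le n\le2N}\pm X_n\le a_N)\to e^{-\kappa_\pm x}$.
\end{conjecture}

\subsection*{Structure of the paper}
Section~\ref{sec:est} states the four estimates that we need, and Section~\ref{sec:main} deduces the theorems from them. The tail estimate is proved in Section~\ref{sec:tail} and the correlation estimate in Section~\ref{sec:cor}. Sections~\ref{sec:chaos} and~\ref{sec:hardy} contain the chaos bounds and the Hardy inequality, which are combined in Section~\ref{sec:decor} to prove decorrelation. Section~\ref{sec:comp} treats general entries.

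\section{Tail, decorrelation, correlation and comparison estimates}\label{sec:est}

We handle the two envelopes together. Fix a sign $\sigma=\pm1$, write $\psi=\psi_\sigma$ and $L=(\log n)^{1/3}$, and define
\[
\begin{array}{lll}
p(a)=1-F_\beta(a),&\theta=\theta_n=L,&\text{if }\sigma=+1,\\[2pt]
p(a)=F_\beta(-a),&\theta=\theta_n=L^2,&\text{if }\sigma=-1.
\end{array}
\]
Constants $c,C>0$ may change from line to line, and $n$ is always assumed large.

\subsection{Tail estimates}
As $a\to\infty$,
\begin{equation}\label{eq:TW}
1-F_\beta(a)\sim c\,a^{-1}\psi_+(a),\qquad F_\beta(-a)\sim c'a^{-4}\psi_-(a),
\end{equation}
for some $c,c'>0$. The second relation is due to \cite{DIK,BBD}. The first follows from the formulas of \cite{TW94,TW96},
\[
F_2(a)=e^{-\int_a^\infty(x-a)q(x)^2dx},\qquad F_1(a)=F_2(a)^{1/2}e^{-\frac12\int_a^\infty q(x)dx},
\]
in which $q(x)\sim\operatorname{Ai}(x)$ as $x\to\infty$.

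Call $a$ \emph{admissible for $n$} if $n^{-3/5}\le p(a)\le n^{-1/5}$. Then $a\asymp L^2$ if $\sigma=1$ and $a\asymp L$ if $\sigma=-1$. By \eqref{eq:TW}, uniformly in admissible $a$ and $y\ge0$, we have $\psi(a)\asymp\theta^2p(a)$ and
\begin{equation}\label{eq:reg}
\begin{gathered}
p(a-y)\le Ce^{C\theta y}p(a),\qquad p(a+y)\le Ce^{-c\theta y}p(a),\\
p(a\pm y)\sim p(a)\quad\text{if }\theta y\to0.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:tail}
For Gaussian entries and all $a\in\R$,
\[
p(a+Cn^{-1/100})-Cn^{-5}\le\Pr(\sigma X_n>a)\le p(a-Cn^{-1/100})+Cn^{-5}.
\]
\end{proposition}

In particular $\Pr(\sigma X_n>a)\sim p(a)$ for admissible $a$, and \eqref{eq:reg} holds with $\Pr(\sigma X_n>a\pm y)$ in place of $p(a\pm y)$, up to an additive error $O(n^{-5})$.

\subsection{Decorrelation estimate}
The correlation length of the tail events is
\[
m_n=\lceil n^{2/3}\theta_n^{-2}\rceil.
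\]
Set $n_1=3$ and $n_{k+1}=n_k+m_{n_k}$.

\begin{proposition}\label{prop:decor}
Let the entries be Gaussian, let $b_k$ be admissible for $n_k$ for all large $k$, and put $p_k=p(b_k)$. For every $\eps>0$ there are $C$, $k_0$ and events $B_k\subset\{\sigma X_{n_k}>b_k\}$, $k\ge k_0$, such that $\Pr(B_k)\ge(1-\eps)p_k$ and, for every finite set $I$ of integers at least $k_0$,
\[
\sum_{k,l\in I}\Pr(B_k\cap B_l)\le(1+\eps)s^2+C(s+1),\qquad\text{where } s=\sum_{k\in I}p_k.
\]
\end{proposition}

\subsection{Correlation estimate}
A block of length $m_n$ counts as a single trial.

\begin{proposition}\label{prop:cor}
For Gaussian entries and all $a$ admissible for $n$,
\[
\Pr\Bigl(\max_{n\le j\le n+m_n}\sigma X_j>a\Bigr)\le Cp(a).
\]
\end{proposition}

\subsection{Comparison estimate}
Write $\Pr_W$ and $\Pr_G$ for the laws of a given Wigner array and of the Gaussian array with the same $\beta$.

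\begin{proposition}\label{prop:comp}
There is a constant $C$ such that for every real sequence $a_n$ and every $N$,
\[
\Pr\nolimits_W(\sigma X_n\le a_n\ \forall n\ge N)\le\Pr\nolimits_G(\sigma X_n\le a_n+n^{-1/100}\ \forall n\ge N)+CN^{-1/100}.
\]
The same holds with $W$ and $G$ interchanged.
\end{proposition}

\section{Proof of the integral tests, Theorems \ref{thm:upper} and \ref{thm:lower}}\label{sec:main}

\begin{proof}[Proof of Theorems \ref{thm:upper} and \ref{thm:lower}]
Define increasing sequences by $p(a'_n)=n^{-1/4}$ and $p(a''_n)=n^{-1/2}$. Suppose first that $a'_n\le a_n\le a''_n$ for all large $n$. Then $a_n$ and $a_n\pm1/\theta_n$ are admissible, and $n^{-2/3}\psi(a_n)\asymp p(a_n)/m_n$. By monotonicity, the series in the theorems converges if and only if $\sum_kp(a_{n_k})$ does.

Assume that the series converges. By Proposition~\ref{prop:cor} and \eqref{eq:reg},
\[
\sum_k\Pr\nolimits_G\Bigl(\max_{n_k\le n\le n_{k+1}}\sigma X_n>a_{n_k}-1/\theta_{n_k}\Bigr)<\infty.
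\]
Hence $\Pr_G(\sigma X_n\le a_n-n^{-1/100}\ \forall n\ge N)\to1$ as $N\to\infty$. By Proposition~\ref{prop:comp}, $\Pr_W(\sigma X_n\le a_n\ \forall n\ge N)\to1$ as well.

Assume that the series diverges. Apply Proposition~\ref{prop:decor} with $b_k=a_{n_k}+1/\theta_{n_k}$, for which $\sum p_k=\infty$ by \eqref{eq:reg}. The Cauchy--Schwarz inequality gives
\[
\Pr\nolimits_G\Bigl(\bigcup_{k\in I}B_k\Bigr)\ge\frac{(1-\eps)^2s^2}{(1+\eps)s^2+C(s+1)}.
\]
Thus $\Pr_G(\bigcup_{k\ge K}B_k)\ge(1-\eps)^2/(1+\eps)$ for every $K\ge k_0$. As $\eps$ is arbitrary, $\sigma X_n>a_n+n^{-1/100}$ i.o., $\Pr_G$-almost surely. Proposition~\ref{prop:comp} now gives $\Pr_W(\sigma X_n\le a_n\ \forall n\ge N)\le CN^{-1/100}$. The left side is nondecreasing in $N$, so it vanishes for every $N$.

For general $a_n$, put $\tilde a_n=\min(\max(a_n,a'_n),a''_n)$, to which the preceding case applies. The series for $a''_n$ converges, so almost surely $\sigma X_n\le a''_n$ eventually. If $a_n<a'_n$ for some large $n$, then $\psi(a_j)$ and $\psi(\tilde a_j)$ are at least $cn^{-1/4}$ for $n/2\le j\le n$, and these terms contribute at least $cn^{1/12}$ to each series. So if $a_n<a'_n$ i.o., both series diverge. Otherwise $\tilde a_n=\min(a_n,a''_n)$ eventually, and then $\psi(a_n)\le\psi(\tilde a_n)\le\psi(a_n)+\psi(a''_n)$ for large $n$. In all cases the two series converge or diverge together.

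If they converge, then almost surely $\sigma X_n\le\tilde a_n\le a_n$ eventually. If they diverge, then almost surely $\tilde a_n<\sigma X_n\le a''_n$ i.o., and for such $n$ we have $\tilde a_n\ge a_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $\gamma\in\R$ and define $a_n$, for large $n$, by
\[
a_n^{3/2}=\tfrac1{2\beta}\log n+\tfrac{10-3\beta}{4\beta}\log_2n+\tfrac{3\gamma}{2\beta}\log_3n
\]
if $\sigma=1$, and by
\[
a_n^3=\tfrac8\beta\log n-16(2-\beta)\sqrt{\log n}+\bigl(\tfrac{56}\beta-\tfrac12\bigr)\log_2n+\tfrac{24\gamma}\beta\log_3n
\]
if $\sigma=-1$. In both cases $n^{-2/3}\psi(a_n)\asymp(n\log n)^{-1}(\log_2n)^{-\gamma}$, which is summable exactly when $\gamma>1$.
\end{proof}

\section{The tridiagonal model and sharp uniform tail estimates}\label{sec:tail}

In Sections \ref{sec:tail}--\ref{sec:decor} the entries are Gaussian. We use the standard bound $\Pr(\|G_n\|>3\sqrt n)\le e^{-cn}$.

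Let $v$ be a unit vector in $\R^n$ (for $\beta=1$) or $\C^n$ (for $\beta=2$), independent of $G_n$. The Lanczos algorithm orthonormalizes $v,G_nv,G_n^2v,\dots$ to a basis $q_1,\dots,q_n$. In this basis $G_n$ is a tridiagonal matrix $J$ with independent entries \cite{DE}:
\[
J_{jj}=\alpha_j\sim N(0,2/\beta),\qquad J_{j,j+1}=J_{j+1,j}=\gamma_j\sim\beta^{-1/2}\chi_{\beta(n-j)}.
\]
Let $J_k$ be the $k\times k$ corner of $J$, and $\mu_k$ its largest eigenvalue. The next lemma is the usual convergence bound for the algorithm; cf.\ \cite{KW}.

\begin{lemma}\label{lem:lanczos}
Let $v$ be uniform on the sphere and $n^{1/3}(\log n)^2\le k\le n$. Given $G_n$ with $\|G_n\|\le3\sqrt n$, with conditional probability $1-O(n^{-5})$,
\[
0\le n^{1/6}(\lambda_n-\mu_k)\le n^{2/3}k^{-2}(\log n)^3.
\]
\end{lemma}

\begin{proof}
Put $\eta=\frac12\sqrt n\,k^{-2}(\log n)^3$. Let $P(x)$ be the Chebyshev polynomial of degree $k-1$ evaluated at $1+(x-\lambda_n+\eta)/(3\sqrt n)$. Then $|P|\le1$ at every eigenvalue below $\lambda_n-\eta$, and $P(\lambda_n)\ge\frac12\exp(c(\log n)^{3/2})$. With probability $1-O(n^{-5})$, the component of $v$ along the top eigenvector has modulus at least $n^{-6}$. The Rayleigh quotient of $P(G_n)v\in\operatorname{span}(q_1,\dots,q_k)$ is then at least $\lambda_n-\eta-6n^{25/2}P(\lambda_n)^{-2}\ge\lambda_n-2\eta$.
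\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Let $\mathsf B$ be a standard Brownian motion and $y(x)=x^2/2+2\beta^{-1/2}\mathsf B(x)$. For real $f\in H_0^1[0,\ell]$ put
\[
Q(f)=\int(f')^2-\int y\,(f^2)',\qquad\Lambda(\ell)=\min_{\|f\|_2=1}Q(f).
\]
The function $\Lambda$ is nonincreasing. We claim that for each $\ell\in[n^{1/100},n^{1/50}]$ there is a coupling in which
\begin{equation}\label{eq:couple}
|X_n+\Lambda(\ell)|\le Cn^{-1/100}\quad\text{with probability }1-O(n^{-5}).
\end{equation}
Taking $\ell=n^{1/50}=(n^2)^{1/100}$ then compares both $X_n$ and $X_{n^2}$ with $-\Lambda(\ell)$. Their distribution functions therefore agree up to a shift $Cn^{-1/100}$ and an additive error $Cn^{-5}$. Summing these errors along $n,n^2,n^4,\dots$ and using the convergence to $F_\beta$ proves the proposition.

Let $\delta=n^{-1/3}$. We construct a coupling in which, with probability $1-O(n^{-5})$,
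\begin{equation}\label{eq:couple2}
|n^{1/6}(2\sqrt n-\mu_k)-\Lambda((k+1)\delta)|\le n^{-1/100}
\end{equation}
for the two values of $k$ such that $(k+1)\delta$ is a lattice point adjacent to $\ell$. This implies \eqref{eq:couple}, by Lemma~\ref{lem:lanczos} and the monotonicity of $\Lambda$. From now on we write $\ell=(k+1)\delta\le2n^{1/50}$.

By Stirling's formula, the density of $\chi_r-\sqrt r$ is $\pi^{-1/2}e^{-x^2}(1+O(r^{-1/2}\log^3r))$ for $|x|\le\log r$, and the mass outside this interval is $O(e^{-c\log^2r})$. Quantile coupling thus provides independent standard Gaussians $\zeta_j$ such that, with probability $1-O(n^{-5})$,
\[
\gamma_j=\sqrt{n-j}+\zeta_j/\sqrt{2\beta}+O(n^{-2/5})\qquad\text{for all }j\le k.
\]
The variables $-n^{-1/6}(\alpha_j+\sqrt{2/\beta}\,\zeta_j)$ are independent $N(0,4\delta/\beta)$. We take them as the increments of $2\beta^{-1/2}\mathsf B$ along the multiples of $\delta$. Set $\gamma_0=\sqrt n$ and
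\[
Y_j=n^{-1/6}\sum_{i=1}^j(2\sqrt n-\alpha_i-\gamma_i-\gamma_{i-1}).
\]
The coupling errors contribute $O(n^{1/6+1/50-2/5})$ to $Y_j$. The term $n^{-1/6}(\gamma_j-\gamma_0)$ and the oscillation of $y$ over an interval of length $\delta$ are $O(n^{-1/6}\log n)$. Also $n^{-1/6}\sum_{i\le j}2(\sqrt n-\sqrt{n-i})=(j\delta)^2/2+O(n^{-1/4})$. So with probability $1-O(n^{-5})$,
\begin{equation}\label{eq:noise}
\max_{j\le k}\Bigl|\frac{\gamma_j}{\sqrt n}-1\Bigr|+\sup_{x<\ell}|Y_{\lfloor x/\delta\rfloor}-y(x)|\le n^{-1/7},\qquad\sup_{x\le\ell}|y(x)|\le Cn^{1/25}.
\end{equation}

For $f\in H_0^1[0,\ell]$ let $u_j=f(j\delta)$ and $u=(u_1,\dots,u_k)$. Summation by parts gives
\[
Q_n(f):=n^{-1/6}\langle u,(2\sqrt n-J_k)u\rangle
=\sum_{j=0}^k\frac{\gamma_j}{\sqrt n}\frac{(u_{j+1}-u_j)^2}\delta-\int Y_{\lfloor x/\delta\rfloor}(f^2)',
\]
and $n^{1/6}(2\sqrt n-\mu_k)$ is the minimum of $Q_n(f)/(\delta|u|^2)$. We have $\sum(u_{j+1}-u_j)^2/\delta\le\|f'\|_2^2$, with equality if $f$ is linear between lattice points. Thus, on the event \eqref{eq:noise},
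\[
Q_n(f)-Q(f)\le Cn^{-1/7}\|f\|_{H^1}^2,\qquad\bigl|\delta|u|^2-\|f\|_2^2\bigr|\le\delta\|f\|_{H^1}^2,
\]
and for piecewise linear $f$ the first bound holds for $|Q_n(f)-Q(f)|$. Moreover,
\[
\tfrac12\|f'\|_2^2-Cn^{2/25}\|f\|_2^2\le Q(f)\le2\|f'\|_2^2+Cn^{2/25}\|f\|_2^2.
\]
Hence $|\Lambda(\ell)|\le Cn^{2/25}$, and a normalized minimizer of $Q$ has $\|f\|_{H^1}^2\le Cn^{2/25}$. Using it as a test function for the discrete problem gives
\[
n^{1/6}(2\sqrt n-\mu_k)\le\Lambda(\ell)+Cn^{-1/7+2/25}.
\]
In view of this and the preceding inequalities, the piecewise linear minimizer of the discrete problem, normalized in $L^2$, also has $\|f\|_{H^1}^2\le Cn^{2/25}$. Using it as a test function for $Q$ gives the reverse inequality with the same error. This proves \eqref{eq:couple2}.
\end{proof}

\section{Proof of the correlation estimate}\label{sec:cor}

By Proposition~\ref{prop:tail} we may fix $C_0$ so large that, with
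\[
z=C_0L^2,\qquad E_n=2\sqrt n+zn^{-1/6},
\]
we have $\Pr(X_n>z/2)=O(n^{-5})$ and every admissible $a$ is less than $z/2$.

\begin{lemma}\label{lem:res}
With probability $1-O(n^{-4})$, we have $X_n\le z/2$ and
\[
\bigl[(E_n-G_n)^{-1}\bigr]_{ii}\ge n^{-1/2}(1-Cn^{-1/3}L)\qquad\text{for all }i\le n.
\]
\end{lemma}

\begin{proof}
Start the Lanczos algorithm from the $i$th coordinate vector. Let $\kappa=n^{-1/3}L$, $r=1-\kappa$ and $u=(r^{j-1})_{j\le n}$. If $X_n<z$, the Cauchy--Schwarz inequality shows that the entry in question is at least $1/\langle u,(E_n-J)u\rangle$. For $j<n$ we have $\E\gamma_j\ge\sqrt{n-j-1}\ge\sqrt n-(j+1)/\sqrt n$, and the last expression is negative for $j\ge n$. Hence
\[
\E\langle u,(E_n-J)u\rangle\le\frac{E_n-2r\sqrt n}{1-r^2}+\frac2{\sqrt n}\sum_{j\ge1}(j+1)r^{2j-1}\le\sqrt n+Cn^{1/6}L.
\]
Realize each $\gamma_j$ as the norm of a Gaussian vector. Then $\langle u,Ju\rangle$ is a $C\kappa^{-1/2}$-Lipschitz function of independent standard Gaussians. With probability $1-O(n^{-5})$ it is therefore within $C(\kappa^{-1}\log n)^{1/2}=Cn^{1/6}L$ of its mean. A union bound over $i$ finishes the proof.
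\end{proof}

Let $w=(Z_{i,n+1})_{i\le n}$, and let $\xi_n$ be the squared modulus of the component of $w$ along the top eigenvector of $G_n$. Then $\xi_n$ has law $\chi_\beta^2/\beta$, is independent of $G_n$, and is determined by $G_{n+1}$. In particular the $\xi_n$ are i.i.d.\ with mean one.

\begin{lemma}\label{lem:incr}
With probability $1-O(n^{-4})$,
\[
\lambda_{n+1}-\lambda_n\ge\xi_nn^{-1/2}(1-Cn^{-1/3}L).
\]
\end{lemma}

\begin{proof}
For $x>\lambda_n$ let $S(x)=x-Z_{n+1,n+1}-\langle w,(x-G_n)^{-1}w\rangle$, and write $E=E_{n+1}$. By the Schur complement formula, $S(\lambda_{n+1})=0$ and $1/S(E)$ is the last diagonal entry of $(E-G_{n+1})^{-1}$. Work on the event of Lemma~\ref{lem:res} for $n+1$, intersected with $\{\xi_n\le C\log n\}$. Expand $S$ in the eigenvectors of $G_n$. Every term is nondecreasing in $x$, so keeping only that of the top eigenvector gives
\[
\frac{\xi_n}{\lambda_{n+1}-\lambda_n}-\frac{\xi_n}{E-\lambda_n}\le S(E)-S(\lambda_{n+1})\le\sqrt n+Cn^{1/6}L.
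\]
Since $E-\lambda_n\ge cL^2n^{-1/6}$, the second term on the left is $O(n^{1/6}L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cor}]
Write $m=m_n$. For $n\le j\le n+m$ put
\[
\hat X_j=n^{1/6}(\lambda_j-2\sqrt j),\qquad M_j=n^{-1/3}(1-Cn^{-1/3}L)\sum_{i=n}^{j-1}(\xi_i-1).
\]
Note that $\hat X_j=(1+O(n^{-1/3}))X_j$, so $\sigma X_j>a$ implies $\sigma\hat X_j>a-1/\theta$. Sum the bounds of Lemma~\ref{lem:incr}, using $2\sqrt{j'}-2\sqrt j\le(j'-j)/\sqrt n$ and $mn^{-2/3}L\le C/\theta$. We find that outside an event of probability $O(n^{-3})$,
\begin{equation}\label{eq:walk}
\hat X_{j'}-\hat X_j\ge M_{j'}-M_j-C/\theta\qquad\text{for all }n\le j\le j'\le n+m.
\end{equation}
Let $M^*=\max_j|M_j|$. We have $\E M_{n+m}^2\le C/\theta^2$ and $\theta n^{-1/3}\to0$. By Doob's inequality, $\E e^{t\theta M^*}$ stays bounded as $n\to\infty$, for every fixed $t$.

If $\sigma=1$, let $\tau$ be the first $j\ge n$ with $\hat X_j>a-1/\theta$. Given the past at time $\tau\le n+m$, Chebyshev's inequality shows that $M_{n+m}-M_\tau\ge-C/\theta$ with probability at least $1/2$. By \eqref{eq:walk}, Proposition~\ref{prop:tail} and \eqref{eq:reg},
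\[
\tfrac12\Pr(\tau\le n+m)\le\Pr(X_{n+m}>a-C/\theta)+O(n^{-3})\le Cp(a).
\]

If $\sigma=-1$, then \eqref{eq:walk} and $\min_jX_j<-a$ imply $X_n<-a+C/\theta+M^*$. As $M^*$ is independent of $X_n$, this has probability at most $Cp(a)\E e^{C\theta M^*}+O(n^{-5})\le Cp(a)$.
\end{proof}

\section{Wiener chaos estimates for invariant functions}\label{sec:chaos}

Give the real vector space $\mathcal H_n$ of real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrices the inner product $\frac\beta2\tr AB$. Then $G_n$ is a standard Gaussian vector in $\mathcal H_n$. We recall some facts about the chaos decomposition $f=\sum_{d\ge0}f_d$ of a square integrable function of $G_n$; see \cite{Janson}. The component $f_d$ is a polynomial, determined by its leading term $A\mapsto\langle T,A^{\otimes d}\rangle/\sqrt{d!}$ with $T$ a symmetric tensor. Writing $\|f\|$ for the $L^2$ norm, we have $\|f_d\|=\|T\|$ and $\E|\nabla f_d|^2=d\|f_d\|^2$. If $\Pi$ is an orthogonal projection of $\mathcal H_n$, then $\E[f_d\mid\Pi G_n]$ belongs to the $d$th chaos and has tensor $\Pi^{\otimes d}T$.

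We regard matrices as elements of $\C^n\otimes\C^n$, so that $A\mapsto UAU^*$ is $U\otimes\overline U$ and $T\in(\C^n)^{\otimes2d}$. This embedding multiplies all norms of $d$-tensors by the same constant, which we suppress. Call $f$ \emph{invariant} if it depends only on the eigenvalues. In that case each $f_d$ is invariant, and its tensor is fixed by $O^{\otimes2d}$ for every real orthogonal $O$.

\subsection{Deleting rows damps the chaos}

\begin{lemma}\label{lem:damp}
Let $n<N$ and $t=(N-n)/(8N)$. Let $f$ be a function of $G_n$ and $g$ an invariant function of $G_N$, both with values in $[0,1]$. Then
\[
\E[fg]\le\sum_{d\ge0}e^{-td}\|f_d\|\,\|g_d\|+e^{-(N-n)/8}.
\]
\end{lemma}

\begin{proof}
We show that for $d\ge1$,
\begin{equation}\label{eq:onestep}
\|\E[g_d\mid G_{N-1}]\|^2\le\Bigl(1-\frac d{N+3d}\Bigr)\|g_d\|^2.
\end{equation}
The conditional expectation is an invariant element of the $d$th chaos of $G_{N-1}$, so \eqref{eq:onestep} can be iterated. This yields
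\[
\|\E[g_d\mid G_n]\|\le\exp\Bigl(-\frac{(N-n)d}{2(N+3d)}\Bigr)\|g_d\|\le e^{-t\min(d,N)}\|g_d\|.
\]
The lemma follows, since $\E[fg]=\sum_d\E[f_d\,\E[g_d\mid G_n]]$ and $\sum_d\|f_d\|\|g_d\|\le1$.

Put $r=2d$ and let $T\in(\C^N)^{\otimes r}$ be the tensor of $g_d$, normalized so that $\|T\|=1$. Let $\mathcal E_{ab}$ be the sum, over the $r$ tensor factors, of the matrix unit $e_ae_b^*$ acting on that factor. For a unit vector $v\in\R^N$, the operator $\mathcal N_v=\sum_{a,b}v_av_b\mathcal E_{ab}$ is a sum of $r$ commuting projections, and $(1-vv^*)^{\otimes r}$ is the projection onto its kernel. Let $\nu$ be a random variable whose law is the spectral measure of $\mathcal N_v$ in the state $T$. By invariance this law does not depend on $v$. Taking $v=e_N$, we see that \eqref{eq:onestep} says $\Pr(\nu>0)\ge d/(N+3d)$.

Average $v$ over the sphere. Since $\sum_a\mathcal E_{aa}=r$, we get $\E\nu=r/N$ and
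\[
\E\nu^2=\frac1{N(N+2)}\Bigl\langle T,\Bigl(r^2+\sum_{a,b}\mathcal E_{ab}\mathcal E_{ab}+\sum_{a,b}\mathcal E_{ab}\mathcal E_{ba}\Bigr)T\Bigr\rangle.
\]
Differentiating $O^{\otimes r}T=T$ at the identity gives $\mathcal E_{ab}T=\mathcal E_{ba}T$, so the two sums contribute equally. The second one equals $rN$ plus a sum of $r(r-1)$ transpositions of tensor factors. Therefore $\E\nu^2\le r(2N+3r)/N^2$, and
\[
\Pr(\nu>0)\ge\frac{(\E\nu)^2}{\E\nu^2}\ge\frac r{2N+3r}=\frac d{N+3d}.\qedhere
\]
\end{proof}

\subsection{Low degrees carry little mass}
The proof of the next lemma is a Gaussian version of the argument of Schramm and Steif \cite{SS}, with the Lanczos algorithm as the randomized algorithm.

\begin{lemma}\label{lem:reveal}
For every admissible $a$ there is an invariant function $\tilde f$ of $G_n$, with values in $[0,1]$, such that, uniformly in $a$,
\begin{enumerate}
\item $\tilde f\ge1-o(1)$ almost surely on $\{\sigma X_n>a,\ \|G_n\|\le3\sqrt n\}$,
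\item $\E\tilde f\le(1+o(1))p(a)$, and
\item $\|\tilde f_d\|^2\le Cd\,n^{-2/3}(\log n)^2p(a)$ for all $d\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run the algorithm from a uniform $v$ for $k=\lceil n^{1/3}(\log n)^2\rceil$ steps. Put
\[
\tilde A=\{\sigma n^{1/6}(\mu_k-2\sqrt n)>a-1/\log n\},\qquad\tilde f=\Pr(\tilde A\mid G_n).
\]
The function $\tilde f$ is invariant because $v$ is uniform. Lemma~\ref{lem:lanczos} gives (1), and also
\[
\Pr(\tilde A)\le\Pr(\sigma X_n>a-2/\log n)+O(n^{-5}).
\]
This is (2), because $\theta/\log n\to0$.

Let $\mathcal F$ be the $\sigma$-field generated by $v,G_nq_1,\dots,G_nq_k$; it contains $\tilde A$. Let $R$ be the projection onto $\operatorname{span}(q_1,\dots,q_k)$ and let $\Pi(A)=(1-R)A(1-R)$. Each $q_j$ is determined before $G_nq_j$ is revealed. By induction on the number of steps, $G_n-\Pi G_n$ is $\mathcal F$-measurable, and given $\mathcal F$ the matrix $\Pi G_n$ is standard Gaussian in $\Pi\mathcal H_n$.

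Let $T$ be the tensor of $\tilde f_d$. Given $\mathcal F$, the function $\tilde f_d$ is a polynomial in $\Pi G_n$ whose $d$th chaos component has tensor $\Pi^{\otimes d}T$. Hence
\[
\E[\tilde f_d^2\mid\mathcal F]\ge\E[\tilde f_d\mid\mathcal F]^2+\|\Pi^{\otimes d}T\|^2.
\]
Now $\Pi^{\otimes d}$ is a product of $2d$ commuting projections, each equal to $1-R$ or $1-\overline R$ on one factor. So $1-\Pi^{\otimes d}$ is at most the sum of the corresponding $2d$ copies of $R$ or $\overline R$. By invariance, $\E R=(k/n)\operatorname{Id}$. Thus
\[
\|\E[\tilde f_d\mid\mathcal F]\|^2\le\E\langle T,(1-\Pi^{\otimes d})T\rangle\le\frac{2dk}n\|\tilde f_d\|^2.
\]
Finally, $\|\tilde f_d\|^2=\E[\one_{\tilde A}\tilde f_d]\le\Pr(\tilde A)^{1/2}\|\E[\tilde f_d\mid\mathcal F]\|$, which gives (3).
\end{proof}

\section{A Hardy inequality on the tail events}\label{sec:hardy}

Write the eigenvalues of $G_n$ as $2\sqrt n+n^{-1/6}x_j$, with $X_n=x_1>\dots>x_n$. The density of $(x_j)$ is proportional to
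\begin{equation}\label{eq:density}
\prod_{i<j}(x_i-x_j)_+^\beta\prod_je^{-\beta V(x_j)},\qquad V'(x)=n^{1/3}+\tfrac12n^{-1/3}x.
\end{equation}

\begin{proposition}\label{prop:hardy}
For every $\eps>0$ there is a constant $C$ such that, for all large $n$ and admissible $a$, there is an event $B\subset\{\sigma X_n>a,\ \|G_n\|\le3\sqrt n\}$, determined by the eigenvalues, with $\Pr(B)\ge(1-\eps)p(a)$ and
\[
\E[\phi^2\one_B]\le C\,\E\bigl[\theta^{-2}(\partial_{x_1}\phi)^2+(\log n)^{-6}\phi^2\bigr]
\]
for every real polynomial $\phi(x_1,\dots,x_n)$.
\end{proposition}

\subsection{Reduction to growth of the conditional density}
Let $\rho$ be the conditional density of $x_1$ given $x_2,\dots,x_n$. On $(x_2,\infty)$ we have $(\log\rho)'=\beta U$, where
\[
U(x)=\sum_{j\ge2}\frac1{x-x_j}-V'(x)
\]
is decreasing. Let $M\ge1$ be a large constant and put
\[
s=\sigma a,\qquad h=M/\theta,\qquad y_0=L^{1/2}/\theta.
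\]
We will construct $B$, with the required probability, so that on $B$ we have $|x_1-s|<h$ and
\begin{equation}\label{eq:growth}
\rho(x_1-\sigma y)\ge c_M(1+\theta y)^{35}\rho(x_1)\qquad\text{for }0\le y\le y_0.
\end{equation}

This implies the inequality. Indeed, fix $x_2,\dots,x_n$ and regard $\phi$ as a function of $x_1$. For $y\in[y_0/2,y_0]$, the Cauchy--Schwarz inequality gives
\[
\phi(x_1)^2\le2\phi(x_1-\sigma y)^2+\frac2\theta\int_0^{y_0}(1+\theta u)^2\phi'(x_1-\sigma u)^2\,du.
\]
Multiply by $\rho(x_1)$, apply \eqref{eq:growth} and average over $y$. On $B$ we obtain
\[
\phi(x_1)^2\rho(x_1)\le\frac{C_M}{y_0(\theta y_0)^{35}}\int\phi^2\rho+\frac{C_M}\theta\int(\phi')^2\rho.
\]
Now integrate over those $x_1\in(s-h,s+h)$ for which $B$ occurs, and then over the other variables. Since $(\theta y_0)^{-36}=(\log n)^{-6}$, the inequality follows.

In the rest of the section, $c$ and $C$ do not depend on $M$, and $n$ is large in terms of $M$. Recall $z=C_0L^2$. Summing over $i$ in Lemma~\ref{lem:res} shows that, for a suitable $C_1$, the event
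\[
\Omega=\{x_1\le z/2,\ U(z)\ge-C_1L,\ \|G_n\|\le3\sqrt n\}
\]
has probability $1-O(n^{-4})=1-o(p(a))$. For $x_2<x<z$ define
\[
Q(x)=\sum_{j\ge2}\frac{z-x}{(x-x_j)(z-x_j)}.
\]
If also $x\ge-z$, then $U(x)-U(z)-Q(x)=V'(z)-V'(x)\in[0,1]$. For $x_2\le w<x\le x'<z$, comparing terms gives $Q(x')\ge\kappa Q(x)$ with
\[
\kappa=\frac{x-w}{x'-w}\cdot\frac{z-x'}{z-x}.
\]
So on $\Omega$, for such points with $x\ge-z$,
\begin{equation}\label{eq:harnack}
U(x')\ge\kappa U(x)-(1-\kappa)C_1L-1.
\end{equation}

\subsection{The left tail}
Here $\sigma=-1$ and $\theta=L^2$. With $K=140$, let
\[
B=\Omega\cap\{s-h<x_1<s\}\cap\{U(s+h)\ge K/h\}.
\]
Apply \eqref{eq:harnack} with $w=s$, $x=s+h$ and $x'=s+y$, where $h\le y\le2y_0$. We have $\kappa\ge h/(2y)$ and $y_0L\to0$, so on $B$ we get $U(s+y)\ge35/y$. As $U$ is decreasing, $U(x_1+y)\ge35/(h+y)$ for $0\le y\le y_0$. Integration gives \eqref{eq:growth}.

To estimate $\Pr(B)$, let
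\[
D=\Omega\cap\{s-h<x_1<s\}\cap\{U(s+h)<K/h\}.
\]
We claim that
\begin{equation}\label{eq:squeeze}
\Pr(D)\le C\Pr(x_1\le s-h).
\end{equation}
By Proposition~\ref{prop:tail} and \eqref{eq:reg}, $\Pr(x_1\le s-h)\le Ce^{-cM}p(a)$. So \eqref{eq:squeeze} gives $\Pr(B)\ge(1-o(1)-Ce^{-cM})p(a)$, and we choose $M$ large.

We prove \eqref{eq:squeeze} by compressing the top of the spectrum. Let $d_j=s-x_j$, and call $j$ \emph{near} if $d_j\le4h$ and \emph{far} otherwise. On $D$,
\[
Q(s+h)=\sum_{j\ge2}\frac{z-s-h}{(d_j+h)(z-s+d_j)}\le\frac Kh+C_1L\le\frac{2K}h.
\]
Since $z-s\ge6h$, each near $j\ge2$ contributes at least $1/(10h)$ to this sum. Hence there are at most $20K+1$ near indices. For far $j$, again using $z-s\ge6h$,
\[
\frac1{d_j-2h}-\frac1{d_j+h}=\frac{3h}{(d_j-2h)(d_j+h)}\le3\,\frac{z-s-h}{(d_j+h)(z-s+d_j)}.
\]
It follows that on $D$,
\begin{equation}\label{eq:field}
\sum_{j\text{ far}}\frac1{d_j-2h}-V'(s-2h)\le U(s+h)+3Q(s+h)+1\le\frac{8K}h.
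\end{equation}

Let $\Phi$ be the identity on $(-\infty,s-2h]$, and let it map $[s-2h,s]$ affinely onto $[s-2h,s-h]$. Applied to every coordinate, $\Phi$ maps $D$ injectively into $\{x_1\le s-h\}$ and preserves the ordering. Its Jacobian is at least $2^{-20K-1}$. In \eqref{eq:density}, a difference $x_i-x_j$ with both indices near shrinks by at most a factor $2$, and there are boundedly many of these. The remaining factors change only through the points $x_i>s-2h$. Such a point moves left by some $\delta_i\le h$ and stays above $s-2h$. By \eqref{eq:field}, this changes the logarithm of $e^{-\beta V(x_i)}\prod_{j\text{ far}}(x_i-x_j)^\beta$ by at least
\[
-\beta\delta_i\Bigl(\sum_{j\text{ far}}\frac1{d_j-2h}-V'(s-2h)\Bigr)\ge-8\beta K.
\]
Thus on $D$ the map decreases the density by at most an absolute constant factor. This proves \eqref{eq:squeeze}.

\subsection{The right tail}
Here $\sigma=1$, $\theta=L$ and $y_0=L^{-1/2}$. Let $c_1=c/8$, where $c$ is the constant in \eqref{eq:reg}. Put
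\[
A=\Omega\cap\{s<x_1<s+h,\ x_2\le s-1\},\qquad B=A\cap\{U(s-y_0)\le-c_1\theta\}.
\]
On $B$ we have $\rho(x_1-y)\ge e^{c_1\theta y}\rho(x_1)$ for $0\le y\le y_0$, which implies \eqref{eq:growth}.

The density \eqref{eq:density} is multivariate totally positive of order two, because $u\mapsto u_+^\beta$ is log-concave. Hence it satisfies the FKG inequality: increasing functions are positively correlated \cite{KR}. The same holds with $n-1$ variables. Given $x_1$, the vector $(x_2,\dots,x_n)$ has the law of the eigenvalues of $G_{n-1}$, in the present scaling, reweighted by the decreasing function $\prod_{j\ge2}(x_1-x_j)_+^\beta$. By the FKG inequality and $\lambda_{n-1}\le\lambda_n$,
\[
\Pr(x_2>s-1\mid x_1)\le\Pr(X_n>s-1)=o(1).
\]
Together with $\Pr(x_1\ge s+h)\le Ce^{-cM}p(a)$, this gives $\Pr(A)\ge(1-o(1)-Ce^{-cM})p(a)$.

On $A\setminus B$, apply \eqref{eq:harnack} with $w=s-1$, $x=s-y_0$ and $x'=s+2h$. Now $\kappa=1-o(1)$, so $U(s+2h)\ge-2c_1\theta$. Therefore $\rho(x_1+h)\ge e^{-4c_1M}\rho(x_1)$. Translating $x_1$ by $h$, we get
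\[
\Pr(A\setminus B)\le e^{4c_1M}\Pr(x_1>s+h)\le Ce^{-cM/2}p(a).
\]
Choosing $M$ large completes the proof of Proposition~\ref{prop:hardy}.\qed

\section{Proof of the decorrelation estimate}\label{sec:decor}

\begin{proof}[Proof of Proposition \ref{prop:decor}]
Let $B_k$ be the event of Proposition~\ref{prop:hardy} for $n=n_k$ and $a=b_k$. Let $f_{k,d}$ be the chaos components of $\one_{B_k}$, and set
\[
\tau_k=n_k^{-1/3}\theta_{n_k}^{-2},\qquad\omega_k=(\log n_k)^{-6}.
\]
We first show that
\begin{equation}\label{eq:Hminus}
\sum_{d\ge0}\frac{\|f_{k,d}\|^2}{\tau_kd+\omega_k}\le Cp_k.
\end{equation}
Let $S$ be the partial sum over $d\le d_0$, and let $\phi=\sum_{d\le d_0}f_{k,d}/(\tau_kd+\omega_k)$. Then
\[
S=\E[\phi\one_{B_k}]=\tau_k\E|\nabla\phi|^2+\omega_k\E\phi^2.
\]
The function $\phi$ is an invariant polynomial, hence a polynomial in the eigenvalues. Differentiating in the direction of the top spectral projection, which has norm at most one in $\mathcal H_{n_k}$, gives $|\nabla\phi|^2\ge n_k^{1/3}(\partial_{x_1}\phi)^2$. So Proposition~\ref{prop:hardy} says that $\E[\phi^2\one_{B_k}]\le CS$. Hence $S^2\le\Pr(B_k)\E[\phi^2\one_{B_k}]\le Cp_kS$, and \eqref{eq:Hminus} follows.

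The diagonal terms in the proposition sum to at most $Cs$. The last term in Lemma~\ref{lem:damp} contributes a bounded amount, since $\sum_{k<l}e^{-(n_l-n_k)/8}<\infty$. We divide the pairs $k<l$ into two ranges.

\medskip\noindent\emph{Pairs with $n_l-n_k\le n_k^{2/3}(\log n_k)^4$.}
Recall that $\theta_n^2\le(\log n)^{4/3}$. For large $k$ and both $j=k$ and $j=l$, we therefore have
\[
l-k\le1/\omega_j,\qquad\frac{n_l-n_k}{8n_l}\ge\frac{(l-k)\tau_j}{10}.
\]
Apply Lemma~\ref{lem:damp} to $\one_{B_k}$ and $\one_{B_l}$, and use $2\|f_{k,d}\|\|f_{l,d}\|\le\|f_{k,d}\|^2+\|f_{l,d}\|^2$. The sum of $\Pr(B_k\cap B_l)$ over these pairs is at most
\[
C+\sum_{k\in I}\sum_{d\ge0}\|f_{k,d}\|^2\sum_{1\le i\le1/\omega_k}e^{-i\tau_kd/10}
\le C+11\sum_{k\in I}\sum_{d\ge0}\frac{\|f_{k,d}\|^2}{\tau_kd+\omega_k}\le C(1+s).
\]

\medskip\noindent\emph{Pairs with $n_l-n_k>n_k^{2/3}(\log n_k)^4$.}
Bound each indicator by $1+o(1)$ times the function of Lemma~\ref{lem:reveal}. Apply Lemma~\ref{lem:damp} to these functions, using $\sum_{d\ge1}de^{-td}\le t^{-2}$. With $r_k=n_k^{-1/3}(\log n_k)p_k^{1/2}$ and $k_0$ large, we get
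\[
\Pr(B_k\cap B_l)\le(1+\eps)p_kp_l+\frac{Cn_l^2\,r_kr_l}{(n_l-n_k)^2}+Ce^{-(n_l-n_k)/8}.
\]
The first terms, summed over ordered pairs, give at most $(1+\eps)s^2$.

If $n_l\le2n_k$, the middle term is at most
\[
C\,\frac{n_k^{4/3}(\log n_k)^2}{(n_l-n_k)^2}(p_k+p_l).
\]
Fix one of the two indices, and let $n$ be the corresponding matrix size. The other size runs over a set with spacing of order $n^{2/3}\theta^{-2}$, at distance at least $cn^{2/3}(\log n)^4$ from $n$. The fraction therefore sums to $O(\theta^2(\log n)^{-2})=O(1)$, and these pairs contribute at most $Cs$.

If $n_l>2n_k$, the middle term is at most $Cr_kr_l$. There are $O(n^{1/3}\theta_n^2)$ indices with $n_k\in[n,2n]$, and $r_k\le n_k^{-1/3-1/10}\log n_k$ by admissibility. Hence $\sum_kr_k<\infty$, and these pairs contribute a bounded amount.
\end{proof}

\section{Proof of the comparison estimate}\label{sec:comp}

In this section $\epsilon=1/50$, and
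\[
H=W_n/\sqrt n,\qquad t=n^{2/3+\epsilon},\qquad\Psi=\Psi_n=n^{-1/3+2\epsilon},\qquad\ZZ_n=\tr e^{t(H-2)}.
\]
Note that
\begin{equation}\label{eq:softmax}
e^{n^\epsilon X_n}\le\ZZ_n\le n\,e^{n^\epsilon X_n}.
\end{equation}

\subsection{Derivatives of the partition function}
Let $\lambda$ be the largest eigenvalue of $H$, let $R(z)=(z-H)^{-1}$, and let $m_{sc}(z)=\int(z-x)^{-1}\rho_{sc}(dx)$, where $\rho_{sc}$ is the semicircle law on $[-2,2]$. We use eigenvalue rigidity and the isotropic local law \cite[Section 2.2, Theorem 2.12 and Remark 2.6]{BEKYY} in the following form. For any $\xi,D>0$ and deterministic unit vectors $v,w$, with probability $1-O(n^{-D})$ we have $\|H\|\le3$, $|\lambda-2|\le n^{-2/3+\xi}$, and
\begin{equation}\label{eq:iso}
|\langle v,(R(z)-m_{sc}(z))w\rangle|\le n^\xi\Bigl(\sqrt{|\Im m_{sc}(z)|\,t/n}+t/n\Bigr)
\end{equation}
for all $z$ with $|\Re z|\le5$ and $|\Im z|=1/t$. The constants depend on the array only through its moment bounds. (For $\beta=1$ the cited results apply to $W_n/\sqrt{n+1}$; the change of normalization is absorbed in the errors.)

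For an entry $(a,b)$ with $a\le b$, let $\mathsf D$ denote the derivative with respect to that entry, regarded as a real variable or a pair of real variables.

\begin{lemma}\label{lem:deriv}
Let $\{Z'_{ab}\}$ be a further Wigner array, with expectation $\E'$. There is an event $\Gamma_n$, of probability $1-O(n^{-D})$ for every $D$, on which the following hold.
\begin{enumerate}
\item For $1\le k\le4$ we have $|\mathsf D^k\ZZ_n^{\pm1}|\le Cn^{-k/2}\Psi\ZZ_n^{\pm1}$. This remains true after the entry $(a,b)$ is changed by at most $c\sqrt n$.
\item $\bigl|\sum_{a<b\le n}\E'\,\mathsf D^3\ZZ_n[Z'_{ab},Z'_{ab},Z'_{ab}]\bigr|\le Cn^{1/2}\Psi^2\ZZ_n$.
\end{enumerate}
Moreover, $|\mathsf D^k\ZZ_n^{\pm1}|\le Cn^k\ZZ_n^{\pm1}$ for $1\le k\le4$ and every self-adjoint matrix.
\end{lemma}

\begin{proof}
The last assertion follows from Duhamel's formula and H\"older's inequality for traces.

Let $K$ be the Hermitian matrix with zero diagonal and $K_{ab}=\E'[|Z'_{ab}|^2Z'_{ab}]$ for $a\ne b$. Let $\Gamma_n$ be the event described above, with $\xi=\epsilon/2$, for all $v,w$ among the coordinate vectors and the normalized nonzero columns of $K$. Let $\mathcal C$ be the positively oriented boundary of the half-strip $\{\Re z\le\lambda+1/t,\ |\Im z|\le1/t\}$. We claim that on $\Gamma_n$, for these vectors and $z\in\mathcal C$,
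\begin{equation}\label{eq:oncontour}
|\langle v,(R(z)-1)w\rangle|\le C\varrho(z),\qquad\varrho(z):=\Psi+\min(1,|z-\lambda|^{1/2}).
\end{equation}
On the horizontal sides with $\Re z\ge-5$, this follows from \eqref{eq:iso}. Indeed, the right side of \eqref{eq:iso} is at most $|\Im m_{sc}|+2\Psi$, and $|\Im m_{sc}|\le|m_{sc}-1|\le C\min(1,|z-2|^{1/2})$. For $\Re z<-5$ it follows from $\|R(z)\|\le1$. On the vertical side, compare $z$ with $z'=\lambda+(1+i)/t$. Every eigenvalue $x$ satisfies $|z-x|\ge|z'-x|/\sqrt2$, so the spectral decomposition gives
\[
|\langle v,(R(z)-R(z'))w\rangle|\le C\,|\Im\langle v,R(z')v\rangle\,\Im\langle w,R(z')w\rangle|^{1/2}\le C\Psi.
\]
This proves \eqref{eq:oncontour}. Since $t^{-1/2}\le\Psi$ and $e^{t(\lambda-2)}\le\ZZ_n$, we also have
\begin{equation}\label{eq:contourint}
t\int_{\mathcal C}|e^{t(z-2)}|\varrho(z)^j|dz|\le C\Psi^j\ZZ_n,\qquad j=1,2.
\end{equation}

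Let $\Delta$ be any complex matrix supported on $\{a,b\}^2$, and let $\ZZ(\Delta)=\tr e^{t(H+\Delta-2)}$. We have $\partial_u\ZZ(u\Delta)=t\tr(e^{t(H+u\Delta-2)}\Delta)$. Cauchy's formula and the resolvent expansion give, for $k\ge1$,
\begin{equation}\label{eq:taylor}
\partial_u^k\ZZ(u\Delta)\big|_{u=0}=(k-1)!\,\frac t{2\pi i}\int_{\mathcal C}e^{t(z-2)}\bigl[\tr(R(z)\Delta)^k-\tr\Delta^k\bigr]dz.
\end{equation}
Here we subtracted a term whose integral is zero. By \eqref{eq:oncontour} the bracket is at most $(C\|\Delta\|)^k\varrho(z)$ in modulus. Summing the Taylor series with the help of \eqref{eq:contourint}, we get $\ZZ(\Delta)/\ZZ_n=1+O(\Psi)$ for $\|\Delta\|\le c$. Cauchy's estimates for the holomorphic functions $(\ZZ(\Delta)/\ZZ_n)^{\pm1}$ give (1). The factor $n^{-k/2}$ comes from $H=W_n/\sqrt n$.

For (2), take $\Delta=\zeta e_ae_b^*+\bar\zeta e_be_a^*$ with $\zeta=Z'_{ab}$ and $a<b$. Then $\Delta^3=|\zeta|^2\Delta$ has trace zero, and
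\[
\tr(R\Delta)^3=3|\zeta|^2\tr((R-1)\Delta)+O(|\zeta|^3\varrho^2).
\]
Taking $\E'$ and summing over $a<b$ gives $3\tr((R-1)K)+O(n^2\varrho^2)$. The columns of $K$ have norm $O(\sqrt n)$, so $|\tr((R-1)K)|\le Cn^{3/2}\varrho$ by \eqref{eq:oncontour}. By \eqref{eq:contourint} and \eqref{eq:taylor}, the sum in (2) is at most $Cn^{-3/2}(n^{3/2}\Psi+n^2\Psi^2)\ZZ_n\le Cn^{1/2}\Psi^2\ZZ_n$.
\end{proof}

\subsection{Interpolation}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
We may assume that $N$ is large. It suffices to treat $N\le n\le N'$, with constants independent of $N'$, and then let $N'\to\infty$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
\Sigma=\sum_{n=N}^{N'}w_n\ZZ_n^\sigma,\qquad w_n=n^{-3}e^{-n^\epsilon a_n},\qquad\Phi=\chi(\Sigma).
\]
By \eqref{eq:softmax}, if $\sigma X_n\le a_n$ for all $n\in[N,N']$, then $\Sigma\le\sum_{n\ge N} n^{-2}\le1$. Conversely, if $\Sigma\le2$, then
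\[
\sigma X_n\le a_n+n^{-\epsilon}\log(2n^4)\le a_n+n^{-1/100}
\]
for all these $n$. So both assertions follow once we show
\begin{equation}\label{eq:goal}
|\E_W\Phi-\E_G\Phi|\le CN^{1/2}\Psi_N^2=CN^{-1/6+4\epsilon}.
\end{equation}

For $s\in[0,1]$ form an array $Z^s$ by choosing each entry $(a,b)$, $a\le b$, independently, from the given array with probability $s$ and from the Gaussian array otherwise. These are Wigner arrays with uniform moment bounds. Let $Z'$ and $Z''$ be fresh copies of the given and the Gaussian array. Let $\phi_{ab}(\zeta)$ be the value of $\Phi$ at $Z^s$ with the entry $(a,b)$ replaced by $\zeta$. Then
\[
\frac d{ds}\E\Phi(Z^s)=\sum_{a\le b\le N'}\E[\phi_{ab}(Z'_{ab})-\phi_{ab}(Z''_{ab})].
\]
Expand $\phi_{ab}$ around $0$. The terms of order at most two cancel, and the Gaussian third moments vanish. In the remaining third order term, move the base point from $0$ to $Z^s_{ab}$. With $\omega=|Z'_{ab}|+|Z''_{ab}|+|Z^s_{ab}|$, the summand becomes
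\begin{equation}\label{eq:swap}
\tfrac16\E\,\mathsf D^3\Phi(Z^s)[Z'_{ab},Z'_{ab},Z'_{ab}]+O\Bigl(\E\Bigl[\omega^4\sup_{|\zeta|\le\omega}|\mathsf D^4\phi_{ab}(\zeta)|\Bigr]\Bigr).
\end{equation}

Only the minors with $n\ge\nu:=\max(b,N)$ depend on this entry. All derivatives of $\chi$ vanish unless $\Sigma\le2$, and in that case
\[
|\mathsf D^k\Sigma|\le2\max_{\nu\le n\le N'}|\mathsf D^k\ZZ_n^\sigma|/\ZZ_n^\sigma.
\]
Thus there is no loss from the number of minors. By Lemma~\ref{lem:deriv}, applied to $Z^s$, for $k\le4$ and $|\zeta|\le\omega$ this maximum is at most
\[
C\nu^{-k/2}\Psi_\nu+C\sum_{n\ge\nu}n^4\,\one\{\Gamma_n\text{ fails or }2\omega>c\sqrt n\}.
\]
The last sum is $O(\nu^{-D})$ in every $L^q$ with $q<\infty$, for every $D$. It therefore contributes $O(\nu^{-D})$ to \eqref{eq:swap}, which is negligible after summing over $a,b$.

By the chain rule, the error term in \eqref{eq:swap} is $O(\nu^{-2}\Psi_\nu)$. Also, up to the negligible terms,
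\[
\mathsf D^3\Phi=\sigma\chi'(\Sigma)\sum_{n=\nu}^{N'}w_n\ZZ_n^\sigma\,\frac{\mathsf D^3\ZZ_n}{\ZZ_n}+O(\nu^{-3/2}\Psi_\nu^2),
\]
because every other term contains at least two factors of the form $\mathsf D^j\ZZ_n/\ZZ_n$. These errors sum to
\[
\sum_{a\le b}O(\nu^{-2}\Psi_\nu+\nu^{-3/2}\Psi_\nu^2)=O(N^{1/2}\Psi_N^2).
\]
In the main term, the diagonal entries contribute $\sum_bO(\nu^{-3/2}\Psi_\nu)=O(N^{-1/2}\Psi_N)$. For the off-diagonal entries, take the expectation over $Z'$ and sum over $a<b\le n$ before summing over $n$. Part (2) of Lemma~\ref{lem:deriv} and the bound $\sum_nw_n\ZZ_n^\sigma\le2$ show that the result is at most
\[
C\max_{n\ge N}n^{1/2}\Psi_n^2+C\sum_{n\ge N}n^5\Pr(\Gamma_n\text{ fails})\le CN^{1/2}\Psi_N^2.
\]
Integrating over $s$ proves \eqref{eq:goal}.
\end{proof}

\end{document}
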